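# A short proof of an oracle inequality for the transition density of a Markov chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sart (2014) selects a dyadic histogram estimator of the transition density of a Markov chain by means of robust tests. He proves a Hellinger oracle inequality for it with no assumption on the chain beyond homogeneity. We give a short, self-contained proof of this theorem for the same estimator. The selection criterion turns out to lie, pathwise, between two criteria of Goldenshluger–Lepski type. It then suffices to control the numbers of transitions in the cells, which a single gamma integral does for all partitions at once. The constants are explicit, and finite and infinite depths are treated together.

## 1. Introduction.

Let $X_0,\dots,X_n$, $n>3$, be observed from a homogeneous Markov chain on a $\sigma$-finite measure space $(\mathbb X,\mathcal F,\mu)$, with transition kernel $s(x,y)\,\mathrm d\mu(y)$. The problem is to estimate $s$ on a set $A=A_1\times A_2$. The loss is the random Hellinger distance
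$$H^2(f,f')=\frac12\int\big(\sqrt f-\sqrt{f'}\big)^2\,\mathrm dM,\qquad M=\frac1n\sum_{i=0}^{n-1}\delta_{X_i}\otimes\mu .$$

Adaptive estimators of $s$ were built by Clémençon (2000), Lacour (2007) and Akakpo and Lacour (2011) under boundedness and ergodicity conditions. Sart (2014) removed these conditions. His main result, Theorem 2 in the arXiv numbering that we use throughout, is an oracle inequality for a computable rule that selects among histograms on dyadic partitions.

His proof has four parts. The risk of a fixed histogram is bounded with a stopping time and a self-normalized martingale estimate. All the values that the histograms may take are embedded in finite deterministic sets. The test is controlled on all pairs from these sets by a variance bound and a martingale Bernstein inequality. Finally, depths larger than $n$ are reduced to depth $n$. Banerjee, Rao and Honnappa (2025) follow the same scheme for controlled chains. Sart (2017) has a shorter argument for selecting among countably many fixed functions, but applies it to histograms by splitting an i.i.d. sample, which gives another estimator.

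Our proof uses none of these four parts. The rule only ever tests two constants against each other on a cube, and *one of the two is the empirical density of that cube*. The value of the test is therefore determined, up to a universal factor, by the distance between the constants. As a result, coarser competitors can be discarded, and the criterion measures the distance from a histogram to its refinements. No deviation bound for the test is needed. The only probabilistic input is one bound on the cell counts, which also accounts for the risk of each histogram.

The closest earlier work is Baraud and Birgé (2009). For a different rule, they compare two histograms through their common refinement and reduce the analysis to square roots of counts. Our last step is the comparison argument of Goldenshluger and Lepski (2011). Claim 2 below is a pointwise form of Proposition 2 of Baraud (2011). That a histogram wins such tests within its own model was noted by Baraud, Birgé and Sart (2017). The bound on the counts uses the method of mixtures of Robbins (1970), with a gamma mixture as in Howard et al. (2021) and Lindon and Kallus (2024), and a sum over trees in the manner of Willems, Shtarkov and Tjalkens (1995). What we add is the reduction of Sart's criterion in Proposition 2, and the resulting proof. No outside result is invoked.

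Section 2 recalls the estimator and states the theorem, whose whole proof occupies Sections 4.1–4.3. Section 3 concerns the second procedure of Sart (2014) and is not needed for the main result.

We write $|m|$ for the cardinality of $m$, $\mathbf 1_K$ for the indicator of $K$, and $H(f,V)=\inf_{g\in V}H(f,g)$. By convention $0/0=0$, $0^0=1$ and $0\log0=0$.

## 2. Selecting a dyadic histogram.

In this section $\mathbb X=\mathbb R^d$, $A=[0,1]^{2d}$ and $\mu([0,1]^d)=1$.

### 2.1. Partitions and histograms.

A dyadic cube of level $j\ge0$ is a product of $2d$ intervals $[(k-1)2^{-j},k2^{-j})$, $1\le k\le 2^j$, the interval with $k=2^j$ being closed. Two dyadic cubes are either nested or disjoint. For $\ell\in\mathbb N\cup\{\infty\}$, let $\mathcal M_\ell$ be the set of finite partitions of $A$ into dyadic cubes of level at most $\ell$. These are the partitions produced by the splitting algorithm of DeVore and Yu (1990). We write $p\succeq m$ when $p$ refines $m$, and $V_m$ for the set of non-negative combinations of the $\mathbf 1_K$, $K\in m$.

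For a dyadic cube $K$ and a partition $m$, put
$$N_K=\sum_{i=0}^{n-1}\mathbf 1_K(X_i,X_{i+1}),\qquad c_K=\frac{N_K}{nM(K)},\qquad \hat s_m=\sum_{K\in m}c_K\mathbf 1_K .$$
Given $X_i$, the pair $(X_i,X_{i+1})$ almost surely avoids any cube of zero $\delta_{X_i}\otimes\mu$-measure. There are countably many cubes, so after discarding a null event we have $N_K=nM(K)c_K$ for all $K$.

One random variable controls all the histograms.

**Proposition 1.** *There is a random variable $Z\ge0$, with $\mathbb P(Z>x)\le e^{-x}$ for all $x\ge0$, such that almost surely, for all $p\in\mathcal M_\infty$ and $f\in V_p$,*
$$H^2(\hat s_p,f)\le 3H^2(s\mathbf 1_A,f)+\frac{5|p|\log n}{n}+\frac{3Z}{2n}.$$

### 2.2. Sart's rule.

For $a,b\ge0$, let
$$\psi(a,b)=\frac{\sqrt b-\sqrt a}{\sqrt{2(a+b)}},\qquad \phi(a,b)=\frac{\sqrt{a+b}\,(\sqrt b-\sqrt a)}{2\sqrt2}+\frac{a-b}2 .$$
The test between two non-negative functions $f,f'$ is
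$$T(f,f')=\frac1n\sum_{i=0}^{n-1}\psi(f,f')(X_i,X_{i+1})+\int\phi(f,f')\,\mathrm dM .$$
Fix $L>0$ and $\ell\in\{1,2,\dots\}\cup\{\infty\}$. Set $\alpha=(1-1/\sqrt2)/2$, and $\operatorname{pen}(q)=L|q|\log n/n$ for any finite family $q$ of cubes. Let $m'\vee K$ be the family of non-empty sets $K'\cap K$, $K'\in m'$. For dyadic cubes $K,K'$ with intersection $Q$, put
$$G(K,K')=\alpha H^2(c_K\mathbf 1_Q,c_{K'}\mathbf 1_Q)+T(c_K\mathbf 1_Q,c_{K'}\mathbf 1_Q).$$
The criterion of Sart (2014, Section 2.3) is
$$\gamma(m)=\sum_{K\in m}\ \sup_{m'\in\mathcal M_\ell}\Big\{\sum_{K'\in m'}G(K,K')-\operatorname{pen}(m'\vee K)\Big\}+2\operatorname{pen}(m).\tag{1}$$
The estimator is $\hat s=\hat s_{\hat m}$, where $\hat m\in\mathcal M_\ell$ is any measurable choice with
$$\gamma(\hat m)\le\inf_{m\in\mathcal M_\ell}\gamma(m)+1/n .\tag{2}$$

We compare $\gamma$ with the criteria
$$\Gamma_\tau(m)=\sup_{p\in\mathcal M_\ell,\ p\succeq m}\big\{\tau H^2(\hat s_m,\hat s_p)-\operatorname{pen}(p)\big\}+2\operatorname{pen}(m),\qquad \tau>0,$$
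in which the test does not appear.

**Proposition 2.** *For all $m\in\mathcal M_\ell$, we have $\Gamma_{2/5}(m)\le\gamma(m)\le\Gamma_2(m)$.*

Since $H^2(\hat s_m,\hat s_p)\le1$, it follows that $\gamma$ is finite and non-negative. Thus $\hat m$ exists even when $\ell=\infty$.

### 2.3. The oracle inequality.

**Theorem 3.** *Let $L\ge20$ and $\ell\in\{1,2,\dots\}\cup\{\infty\}$, and set*
$$B=\inf_{m\in\mathcal M_\ell}\big\{H^2(s\mathbf 1_A,V_m)+\operatorname{pen}(m)\big\}.$$
*Then*
$$\mathbb E\big[H^2(s\mathbf 1_A,\hat s)\big]\le192\,\mathbb E[B]\le192\inf_{m\in\mathcal M_\ell}\Big\{\mathbb E\big[H^2(s\mathbf 1_A,V_m)\big]+\operatorname{pen}(m)\Big\}.$$
*Moreover, for all $\xi>0$,*
$$\mathbb P\big[H^2(s\mathbf 1_A,\hat s)>192B+95\xi\big]\le e^{-n\xi}.$$

The first assertion gives Theorem 2 of Sart (2014), with $L_0=20$ and $C=1/192$. Because $\hat s_m\in V_m$, the second contains his Theorem 7, which is stated for $L\ge90$ and $\ell\le n$. The constants are not optimized, and $L=20$ remains far above the value $0.03$ used in his simulations.

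## 3. General linear models.

The two claims used to prove Theorem 3 also yield the model selection theorem of Sart (2014, Theorem 5). We include it so that both of his oracle inequalities have a complete proof here. The selection argument in this case is not new: it is that of Sart (2017).

Return to a general $\mathbb X$ and $A=A_1\times A_2$. Let $\nu$ be a known measure with $\nu(A_1)=1$, and let $\|\cdot\|$ be the norm of $\mathbb L^2(A,\nu\otimes\mu)$.

**Theorem 4.** *Suppose that $X_1,\dots,X_{n-1}$ have $\nu$-densities bounded by $\kappa$ on $A_1$. Let $\mathbb V$ be an at most countable family of non-zero finite-dimensional subspaces of $\mathbb L^2(A,\nu\otimes\mu)$, with weights satisfying $\sum_{V\in\mathbb V}e^{-\Delta(V)}\le1$. Then some estimator $\tilde s$ satisfies*
$$C\,\mathbb E\big[H^2(s\mathbf 1_A,\tilde s)\big]\le\inf_{V\in\mathbb V}\Big\{\inf_{g\in V}\|\sqrt s-g\|^2+\frac{\Delta(V)+\dim V\log n}{n}\Big\},$$
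*where $C>0$ depends only on $\kappa$.*

## 4. Proofs.

### 4.1. Proof of Proposition 1.

**Claim 1.** *For every bounded measurable $\theta:\mathbb X^2\to[0,\infty)$,*
$$\mathbb E\Big[\exp\Big(-n\int(\theta-1)s\,\mathrm dM\Big)\prod_{i=0}^{n-1}\theta(X_i,X_{i+1})\Big]\le1 .$$

*Proof.* Let $z_i=\int(\theta-1)(X_i,y)\,s(X_i,y)\,\mathrm d\mu(y)$. The random variable in brackets is the product of the factors $\theta(X_i,X_{i+1})e^{-z_i}$. Given $X_0,\dots,X_i$, the $i$th factor has expectation $(1+z_i)e^{-z_i}\le1$. ∎

Put $\Lambda_K=n\int_Ks\,\mathrm dM\le n$, and fix $p\in\mathcal M_\infty$. Apply Claim 1 with $\theta=t_K\ge0$ on each $K\in p$ and $\theta=1$ outside $A$:
$$\mathbb E\Big[\prod_{K\in p}t_K^{N_K}e^{(1-t_K)\Lambda_K}\Big]\le1 .$$
Integrating against the probability measure $\prod_Ke^{-t_K}\mathrm dt_K$ gives $\mathbb E\prod_{K\in p}W_K\le1$, where
$$W_K=\int_0^\infty t^{N_K}e^{(1-t)\Lambda_K-t}\,\mathrm dt=\frac{N_K!\,e^{\Lambda_K}}{(1+\Lambda_K)^{N_K+1}} .$$
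Write $N=N_K$ and $b=1+\Lambda_K$. From $N!\ge(N/e)^N$ and $\log x\ge2-2/\sqrt x$, we get
$$\log W_K\ge N\log\frac Nb-N+b-1-\log b\ge\big(\sqrt N-\sqrt b\big)^2-1-\log(n+1).\tag{3}$$

We now sum over partitions. Let $\sigma_j=\sum_{p\in\mathcal M_j}e^{-|p|}$. A partition either equals $\{A\}$ or consists of one partition of each of the $4^d$ cubes of level one. Hence $\sigma_0=e^{-1}$ and $\sigma_{j+1}=e^{-1}+\sigma_j^{4^d}$. As $e^{-1}+2^{-4}<1/2$, induction gives $\sigma_j\le1/2$ for all $j$. Therefore
$$W=\sum_{p\in\mathcal M_\infty}e^{-|p|}\prod_{K\in p}W_K$$
has expectation at most $1$. By Markov's inequality, $Z=\log\max(1,W)$ has the required tail. By (3), for all $p\in\mathcal M_\infty$,
$$\sum_{K\in p}\big(\sqrt{N_K}-\sqrt{1+\Lambda_K}\big)^2\le Z+|p|\big(2+\log(n+1)\big).\tag{4}$$

Let $f\in V_p$ and $F_K=n\int_Kf\,\mathrm dM$. The reverse triangle inequality in $\mathbb L^2(K,M)$ gives
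$$\big(\sqrt{\Lambda_K}-\sqrt{F_K}\big)^2\le n\int_K\big(\sqrt s-\sqrt f\big)^2\mathrm dM.$$
Also $0\le\sqrt{1+\Lambda_K}-\sqrt{\Lambda_K}\le1$. Since $\hat s_p$ and $f$ are constant on each cell,
$$\begin{aligned}2nH^2(\hat s_p,f)&=\sum_{K\in p}\big(\sqrt{N_K}-\sqrt{F_K}\big)^2\\&\le3\sum_{K\in p}\Big[\big(\sqrt{N_K}-\sqrt{1+\Lambda_K}\big)^2+1+\big(\sqrt{\Lambda_K}-\sqrt{F_K}\big)^2\Big]\\&\le3Z+3|p|\big(3+\log(n+1)\big)+6nH^2(s\mathbf 1_A,f),\end{aligned}$$
where the last line uses (4). It remains to note that $3+\log(n+1)\le\frac{10}3\log n$ for $n\ge4$. ∎

### 4.2. Proof of Proposition 2.

**Claim 2.** *Let $a,b,c\ge0$, $u=\frac12(\sqrt c-\sqrt a)^2$ and $v=\frac12(\sqrt c-\sqrt b)^2$. Then*
$$\big|\phi(a,b)+c\,\psi(a,b)-(u-v)\big|\le(u+v)/\sqrt2 .$$

*Proof.* The case $a=b=0$ is trivial. Otherwise let $r=\sqrt{(a+b)/2}$, so that $\psi(a,b)=(\sqrt b-\sqrt a)/(2r)$. Then
$$\phi(a,b)+c\,\psi(a,b)-(u-v)=(\sqrt b-\sqrt a)\Big(\frac r2+\frac c{2r}-\sqrt c\Big)=\psi(a,b)\,(\sqrt c-r)^2 .$$
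Now $|\psi|\le1/\sqrt2$, and $2r\ge\sqrt a+\sqrt b$ gives $(\sqrt c-r)^2\le u+v$. ∎

If $K$ and $K'$ are disjoint, then $G(K,K')=0$. Otherwise $Q=K\cap K'$ is the smaller of the two cubes. Since $N_Q=nM(Q)c_Q$,
$$T(c_K\mathbf 1_Q,c_{K'}\mathbf 1_Q)=M(Q)\big[\phi(c_K,c_{K'})+c_Q\,\psi(c_K,c_{K'})\big].$$
Let $D=H^2(c_K\mathbf 1_Q,c_{K'}\mathbf 1_Q)$, and apply Claim 2 with $(a,b,c)=(c_K,c_{K'},c_Q)$. Recall that $1-1/\sqrt2=2\alpha$.

If $K\subset K'$, then $u=0$ and the test is at most $-2\alpha D$. Hence
$$G(K,K')\le0 .\tag{5}$$
If $K'\subset K$, then $v=0$ and the test lies between $2\alpha D$ and $(2-2\alpha)D$. As $3\alpha>2/5$,
$$\tfrac25D\le G(K,K')\le2D .\tag{6}$$

Consider the supremum attached to $K\in m$ in (1). If a cell of $m'$ contains $K$, then by (5) the expression in braces is at most $-\operatorname{pen}(\{K\})$, which is its value at $m'=m$. We may therefore keep only those $m'$ for which $K$ is a union of cells of $m'$.

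The supremum thus runs over the finite partitions of $K$ into dyadic cubes of level at most $\ell$, each of which can be completed by the other cells of $m$. Choosing such a partition for every $K\in m$ amounts to choosing $p\in\mathcal M_\ell$ with $p\succeq m$. Consequently,
$$\gamma(m)=\sup_{p\in\mathcal M_\ell,\ p\succeq m}\Big\{\sum_{K\in m}\ \sum_{K'\in p,\ K'\subset K}G(K,K')-\operatorname{pen}(p)\Big\}+2\operatorname{pen}(m).$$
The quantities $D$ in this double sum add up to $H^2(\hat s_m,\hat s_p)$, so (6) gives the result. ∎

### 4.3. Proof of Theorem 3.

We argue pathwise. Take $m\in\mathcal M_\ell$ and $f\in V_m$, and set $R=3H^2(s\mathbf 1_A,f)+3Z/(2n)$. If $p\succeq m$, then $f\in V_p$. Since $L\ge20$, Proposition 1 gives
$$H^2(\hat s_p,f)\le R+\tfrac14\operatorname{pen}(p)\qquad\text{for all }p\succeq m.\tag{7}$$
For such $p$,
$$2H^2(\hat s_m,\hat s_p)\le4H^2(\hat s_m,f)+4H^2(\hat s_p,f)\le8R+\operatorname{pen}(m)+\operatorname{pen}(p).$$
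By Proposition 2, it follows that $\gamma(m)\le8R+3\operatorname{pen}(m)$.

Now let $p$ be the common refinement of $m$ and $\hat m$. Each of its cells belongs to $m$ or to $\hat m$. So $p\in\mathcal M_\ell$ and $\operatorname{pen}(\hat m)\ge\operatorname{pen}(p)-\operatorname{pen}(m)$. The lower bound of Proposition 2 and (2) yield
$$\tfrac25H^2(\hat s,\hat s_p)+\operatorname{pen}(p)\le\gamma(\hat m)+2\operatorname{pen}(m)\le8R+5\operatorname{pen}(m)+1/n .\tag{8}$$
By the triangle inequality, (7) and (8),
$$\begin{aligned}H^2(s\mathbf 1_A,\hat s)&\le3\big[H^2(s\mathbf 1_A,f)+H^2(f,\hat s_p)+H^2(\hat s_p,\hat s)\big]\\&\le3\big[H^2(s\mathbf 1_A,f)+R+\tfrac52\big(8R+5\operatorname{pen}(m)+1/n\big)\big]\\&\le192H^2(s\mathbf 1_A,f)+42\operatorname{pen}(m)+95(Z-1)/n ,\end{aligned}$$
where we used $\operatorname{pen}(m)\ge20\log 4/n\ge27/n$. Taking the infimum over $f$ and $m$, we obtain
$$H^2(s\mathbf 1_A,\hat s)\le192B+95(Z-1)/n\quad\text{almost surely.}$$
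Both assertions follow, since $\mathbb P(Z>x)\le e^{-x}$ and hence $\mathbb E Z\le1$. ∎

### 4.4. Proof of Theorem 4.

*The candidates.* In the unit ball of each $V$, take a maximal $n^{-1/2}$-separated set. By comparison of volumes, it has at most $(1+2\sqrt n)^{\dim V}\le n^{2\dim V}$ points. For each of its points $g$, extended by $0$ outside $A$, define $f$ and its weight by
$$\sqrt{f(x,\cdot)}=\frac{g_+(x,\cdot)}{\max\{1,\|g_+(x,\cdot)\|_{\mathbb L^2(\mu)}\}},\qquad\Delta(f)=\Delta(V)+2\dim V\log n .$$
The resulting family $S$, indexed by the pairs $(V,g)$, satisfies $\sum_{f\in S}e^{-\Delta(f)}\le1$. Write $h(f)=H^2(s\mathbf 1_A,f)$.

The function $\sqrt{s\mathbf 1_A}(x,\cdot)$ is non-negative and lies in the unit ball of $\mathbb L^2(\mu)$. It is therefore at least as close to $\sqrt{f(x,\cdot)}$ as to $g(x,\cdot)$. Also $\|\sqrt s\|\le1$, so the projection of $\sqrt s$ on $V$ lies in the unit ball. Hence each $V$ supplies a candidate with
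$$\mathbb E\,h(f)\le\frac1n+\frac\kappa2\Big(\inf_{g\in V}\|\sqrt s-g\|^2+\frac1n\Big),\tag{9}$$
where the first $1/n$ bounds the contribution of $X_0$.

*The tests.* In the notation of the proof of Claim 2,
$$c\psi^2\le2r^2\psi^2+2\psi^2(\sqrt c-r)^2\le\tfrac12(\sqrt b-\sqrt a)^2+u+v\le3(u+v).$$
For $f,f'\in S$, let $\theta=e^{\psi(f,f')/20}$. Then $20(\theta-1)\le\psi+\psi^2/20$. Claim 2 with $c=s\mathbf 1_A$ and the last display give
$$\int\big[\phi(f,f')+20(\theta-1)s\big]\mathrm dM\le2h(f)-h(f')/8 .$$
By Claim 1, the variable $\exp\{\frac n{20}[T(f,f')-2h(f)+h(f')/8]\}$ has expectation at most $1$. Sum these variables with weights $e^{-\Delta(f)-\Delta(f')}$, and let $Z'$ be the positive part of the logarithm of the sum. Then $\mathbb EZ'\le1$ and, for all $f,f'\in S$,
$$T(f,f')\le2h(f)-h(f')/8+20\big(\Delta(f)+\Delta(f')+Z'\big)/n .\tag{10}$$

*The selection.* Let $\tilde s$ minimize over $S$, to within $1/n$, the finite non-negative criterion
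$$\wp(f)=\sup_{f'\in S}\{T(f,f')-20\Delta(f')/n\}+20\Delta(f)/n.$$
Fix $f\in S$ and put $R'=2h(f)+(40\Delta(f)+20Z')/n$. By (10), $\wp(f)\le R'$. By the antisymmetry of $T$ and (10) again,
$$\wp(\tilde s)\ge-T(f,\tilde s)+20\big(\Delta(\tilde s)-\Delta(f)\big)/n\ge h(\tilde s)/8-R' .$$
Thus $h(\tilde s)\le16R'+8/n$. Take expectations, and conclude with (9) and $\dim V\log n\ge1$. ∎
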